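\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\C{\mathbf C}
\def\F{\mathbf F}
\def\T{\mathbf T}
\def\Zbar{\overline{\Z}}
\def\twT{\widetilde{\T}}
\def\Pone{\mathbf P^1}
\def\ord{\mathrm{ord}}
\def\GL{\mathrm{GL}}
\def\PSL{\mathrm{PSL}}
\def\new{\mathrm{new}}
\def\Symb{\mathrm{Symb}}
\def\len{\mathrm{len}}
\def\Of{\mathcal O}
\def\Df{\mathcal D}
\def\Rf{\mathcal R}
\def\Ff{\mathcal F}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}
\title{Quadratic Growth for the Index of the Hecke Algebra $\T_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a prime $p$ and a level $N$. Calegari and Emerton showed that the index of
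the Hecke algebra of newforms of weight $k$ in its normalisation has $p$-adic
valuation $\gg k$. We prove that this valuation is $\gg k^2$ and
$\ll k^2\log k$. In level one it is at least $(1-o(1))\,k^2/(24(p^2-1))$.
For $p=2$, $N=4$ and odd $k$ it is exactly $(k-3)(k-5)/4$, so the order of the
general lower bound is best possible.
\end{abstract}

\section{Introduction.}

Fix a prime $p$ and a level $N$. Through their Hecke eigenvalues, the newforms
of weight $k$ on $\Gamma_1(N)$ become points of a $p$-adic space that does not
depend on $k$. Their number grows linearly with $k$, and one would like to know
how tightly they are forced to cluster. A convenient measure is the index
$I_k(N)^{\new}$ of their $p$-adic Hecke algebra in its normalisation, which
takes account of congruences among any number of forms. (Throughout, $k\ge2$,
and $k$ is even if $N\le2$, since otherwise there are no forms.)

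Serre asked whether the valuation of such an index grows at least linearly
in $k$, and Calegari and Emerton \cite{CE} proved that it does. Linear growth
corresponds to a fixed amount of congruence for each form. We propose that
there is instead, on average, a fixed amount for each \emph{pair} of forms.

\begin{conj}\label{conj:order}
As $k\to\infty$, the valuation $\ord_p(I_k(N)^{\new})$ has order of magnitude $k^2$.
\end{conj}

\begin{conj}\label{conj:one}
In level one, $\ord_p(I_k(1)^{\new})\sim k^2/(24(p^2-1))$.
\end{conj}

We prove the lower bounds in both statements, for every $p$ and $N$ and with no
hypothesis on residual representations. We prove the upper bound in
Conjecture~\ref{conj:order} up to a factor $\log k$, and without this factor in
one infinite family. We do not remove the logarithm in general, and we do not
prove the upper bound in Conjecture~\ref{conj:one}.

\section{Results}

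Put $\Gamma=\Gamma_1(N)$, and let $\mu$ be the index of its image in
$\PSL_2(\Z)$. Let $d_k$ be the number of normalised newforms of weight $k$ on
$\Gamma$, with coefficients in $\overline{\Q}_p$. The dimension formulas
\cite{Martin} give $d_k\asymp k$ for large $k$. As in \cite{CE}, let
$\T=\T_k(N)^{\new}$ be the $\Z_p$-algebra generated by all the $T_n$ acting on
these forms, let $\twT$ be its normalisation, and put $I_k(N)^{\new}=[\twT:\T]$.
Implied constants depend only on $N$ and $p$ unless we say otherwise.

\begin{theorem}\label{theorem:index}
For every prime $p$ and every level $N$, and for all sufficiently large $k$,
$$k^2\ \ll\ \ord_p(I_k(N)^{\new})\ \ll\ k^2\log k .$$
\end{theorem}

\begin{theorem}\label{theorem:constant}
If $p\nmid N$, then
$$\ord_p(I_k(N)^{\new})\ \ge\ \frac{6\,d_k^2}{(p^2-1)\mu}-o(k^2).$$
In particular, for every prime $p$,
$$\liminf_{k\to\infty}\ \frac1{k^2}\,\ord_p(I_k(1)^{\new})\ \ge\ \frac1{24(p^2-1)}.$$
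\end{theorem}

Serre's question appears in the paper of Jochnowitz \cite{Joch}. It concerns
the index $I_k(N)'$ of the algebra generated on all cusp forms by the operators
prime to $N$, and she showed that its valuation becomes arbitrarily large. Since
$I_k(N)'\ge I_k(N)^{\new}$ by \cite[\S2]{CE}, our lower bounds apply to it too.
The best earlier estimate that we know is the linear one,
\cite[Thm.~2.1]{CE}. It rests on a congruence between eigenforms that is
uniform in the weight, which Pan \cite{Pan} later explained in terms of locally
analytic Hecke actions. In a different range, that of level $\Gamma_0(p)$ and
weight $k\le p+1$, Calegari and Stein \cite{CS} conjectured a formula for the
valuation of the index whose main term is quadratic in $k$.

Both lower bounds come from a divisibility statement for determinants of Hecke
eigenvalues. Let $\T^\circ\subseteq\T$ be the subalgebra generated by the $T_n$
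with $p\nmid n$, and write $T(f)$ for the eigenvalue of $T$ on $f$. For
$r\le d_k$, let $\delta^\circ(r)$ be the least valuation of a determinant
$\det(T^{(i)}(f_j))$, where $f_1,\dots,f_r$ are newforms of weight $k$ and
level $N$ and $T^{(1)},\dots,T^{(r)}\in\T^\circ$. Put
$$G=\mu\,p(p^2-1).$$

\begin{theorem}\label{theorem:det}
\begin{enumerate}
\item For all $N$, $p$ and $k$ we have $\delta^\circ(r)\ge r^2/(2G)-r/2$.
\item If $p\nmid N$, then for every $\epsilon>0$,
$$\delta^\circ(r)\ \ge\ \left(\frac{6p}{(p-1)(p^2-1)\mu}-\epsilon\right)r^2-O_\epsilon(r\log k).$$
\end{enumerate}
\end{theorem}

Only the first part, whose proof is short, is needed for
Theorem~\ref{theorem:index}. Our last result shows that $k^2$ cannot be
replaced there by any function that grows faster.

\begin{theorem}\label{theorem:four}
Let $p=2$, $N=4$ and $k=2n+3$ with $n\ge1$. Then
$\twT/\T\simeq\bigoplus_{a=1}^{n-1}\Z/4^a$, and so
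$$\ord_2(I_k(4)^{\new})=(k-3)(k-5)/4.$$
\end{theorem}

\section{Eigenforms on generic discs}

The argument of \cite{CE}, which develops one of Hatada \cite{Hatada}, uses the
fact that the coefficient system for modular symbols becomes constant modulo
$p$ at level $p$. Repeating it modulo $p^j$ requires level $p^j$, where ranks
are exponential in $j$. For a quadratic bound they must be linear in $j$. We
achieve this by staying at level $p$, evaluating modular symbols at a generic
point in the sense of Dwork, and expanding in a single variable. Determinants
are then estimated from Taylor series, as in the method of Bombieri and Pila
\cite{BP} and its $p$-adic form due to Heath-Brown \cite{HB}.

Normalise $|p|=p^{-1}$. Let $E$ be the completion of $\C_p(\xi)$ for the Gauss
norm, and let $\Of$ be its ring of integers. Put $w=k-2$,
$$K=\GL_2(\Z_p),\qquad K_t=\Z_p^\times(1+p^tM_2(\Z_p)),\qquad
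B(x,\rho)=\{z:|z-x|\le p^{-\rho}\}.$$
An element $\gamma=\mat abcd\in K$ acts on functions by
$(\varphi|\gamma)(z)=(cz+d)^w\varphi(\gamma z)$. We have
$$|c\xi+d|=1,\qquad |\gamma\xi-\xi|=\max(|b|,|c|,|a-d|).$$
So for $t\ge1$ and $t-1<\rho\le t$, the distinct discs $B(\gamma\xi,\rho)$ are
indexed by $K/K_t$. Let $W$ be the space of polynomials over $\C_p$ of degree
at most $w$. The Gauss norm of $\varphi\in W$ is $K$-invariant, and it equals
$|\varphi(x)|$ for every $x\in K\xi$.

For a right $\Gamma$-module $V$, let $\Symb(V)$ be the group of homomorphisms
$\phi:\mathrm{Div}^0(\Pone(\Q))\to V$ with $\phi(\gamma D)|\gamma=\phi(D)$ for
$\gamma\in\Gamma$. If $K$ acts on $V$, then for $p\nmid n$ we have the operator
$$(T_n\phi)(D)=\sum_\alpha\phi(\alpha D)|\alpha,$$
where the usual coset representatives $\alpha$ have determinant $n$ and so lie
in $K$. We use two standard facts (see \cite{AS,Manin}).
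\begin{itemize}
\item By the Eichler--Shimura isomorphism, the Hecke module $\Symb(W)$ is the
sum of two copies of $S_k(\Gamma)$ and an Eisenstein part. The same holds for
the groups $\Gamma\cap\Gamma_0(p^i)$.
\item The translates of $D_0=(\infty)-(0)$ under $\PSL_2(\Z)$ generate
$\mathrm{Div}^0(\Pone(\Q))$. For the standard generators $\sigma,\tau$ of
$\PSL_2(\Z)$, of orders $2$ and $3$, we have
$(1+\sigma)D_0=(1+\tau+\tau^2)D_0=0$.
\end{itemize}
Fix representatives $g_1,\dots,g_\mu$ for $\Gamma\backslash\PSL_2(\Z)$.

\medskip

\noindent{\bf Proof of Theorem~\ref{theorem:det}(1).}
For each $f_j$ choose an eigensymbol $\phi_j\in\Symb(W)$, scaled so that the
largest Gauss norm of its values is $1$. Let $M\subseteq\Of^r$ be the
$\Of$-module generated by the vectors
$$v(D,x)=\bigl(\phi_1(D)(x),\dots,\phi_r(D)(x)\bigr),\qquad x\in K\xi .$$
Let $\T^\circ$ act on the $j$th coordinate through $f_j$. The formula for $T_n$
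shows that $M$ is stable under this action. Each coordinate maps $M$ onto
$\Of$, and the residue field is infinite, so some $v\in M$ has all its
coordinates units. Up to a unit, $\det(T^{(i)}(f_j))$ is the determinant of the
vectors $T^{(i)}v\in M$.

By $\Gamma$-invariance, $M$ is generated by the $v(g_iD_0,x)$. The set $K\xi$
is covered by $p(p^2-1)$ discs $B(\gamma\xi,1)$. Taylor expansion at their
centres gives
$$M\subseteq M_0+pM_1+p^2M_2+\cdots,$$
where $M_u\subseteq\Of^r$ is generated by the $G$ vectors of $u$th Taylor
coefficients. In a non-zero determinant each of these vectors occurs at most
once. The determinant of any $r$ elements of $M$ therefore has valuation at least
$$\sum_{i=0}^{r-1}\lfloor i/G\rfloor\ \ge\ \frac{r^2}{2G}-\frac r2 .$$
This is the required bound. \qed

\medskip

The better constant comes from the translates of each newform at all the levels
$p^t$, which live on smaller discs. For the rest of this section we assume that
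$p\nmid N$.

For rational $\rho>0$, let $X_\rho$ be the $E$-Banach space of analytic
functions on $\bigcup_{\gamma\in K_1}B(\gamma\xi,\rho)$, with the supremum
norm. This set consists of $p^{3(t-1)}$ discs when $t-1<\rho\le t$. Define
$\widetilde X_\rho$ in the same way with $K$ in place of $K_1$. Let $Y_\rho$ be
the space of maps $\psi:\PSL_2(\Z)\to\widetilde X_\rho$ such that
$\psi(\gamma g)|\gamma=\psi(g)$ for $\gamma\in\Gamma$. Choose representatives
$\beta_j$ for $K/K_1$. Taking the restrictions of the functions
$\psi(g_i)|\beta_j$ as coordinates, we identify
$$Y_\rho=(X_\rho)^{\oplus G}.$$
By an \emph{operator} we mean a family of bounded endomorphisms of the $Y_\rho$
that commutes with restriction. We call it \emph{integral} if it is given by a
$G\times G$ matrix of $\Zbar_p$-linear combinations of elements of $K_1$.
Integral operators have norm at most $1$.

Right translation by $h\in\PSL_2(\Z)$ is an integral operator. Its matrix is
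monomial, with entries in $K_1$. The underlying permutation can have a fixed
point only if $h$ is scalar modulo $p$, so $\sigma$ and $\tau$ permute the
coordinates freely. Setting $\psi(g)=\phi(gD_0)$ embeds
$\Symb(\widetilde X_\rho)$ in $Y_\rho$, and the image is killed by $1+\sigma$
and by $1+\tau+\tau^2$. Writing each $\alpha g_iD_0$ as a sum of translates of
$D_0$, we see that each $T_n$ with $p\nmid n$ is the restriction of an integral
operator. So is every polynomial in these $T_n$ over $\Zbar_p$.

Call an element of $Y_t$ \emph{classical} if its coordinates are polynomials of
degree at most $w$ on each disc.

\begin{lemma}\label{lemma:mult}
Let $f$ be a newform of weight $k$ and level $N$, and let $t\ge1$. Then
$\Symb(\widetilde X_t)$ contains a space $S_t(f)$ of classical elements, of
dimension $2(p+1)p^{t-1}$, on which $T_n$ acts by $a_n(f)$ for all $n$ prime
to $p$.
\end{lemma}

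\begin{proof}
Write $C(S)$ for the $E$-valued functions on a finite set $S$. The classical
symbols form the space $\Symb(W\otimes C(K/K_t))$. There are $K$-modules
$U_0,\dots,U_t$ with $C(\Pone(\Z/p^i))=U_0\oplus\dots\oplus U_i$ for $i\le t$.
They are absolutely irreducible and distinct, because $K$ has $t+1$ orbits on
$\Pone(\Z/p^t)^2$.

By Shapiro's lemma, $\Symb(W\otimes C(\Pone(\Z/p^i)))$ is the space of symbols
for $\Gamma\cap\Gamma_0(p^i)$. The theory of oldforms shows that its
$f$-eigenspace has dimension $2(i+1)$. The $f$-eigenspace of
$\Symb(W\otimes U_i)$ therefore has dimension $2$. Finally, the regular
representation $C(K/K_t)$ contains $\dim U_i$ copies of $U_i$, and
$\sum\dim U_i=(p+1)p^{t-1}$.
\end{proof}

The next lemma plays the part of Jensen's formula: an operator with a large
kernel has a small determinant. Define the \emph{volume} of a finite family of
continuous linear forms $\ell_a$ on a Banach space to be
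$\sup|\det(\ell_a(v_b))|$, where the $v_b$ run over the unit ball.

Fix integers $t_1>t_0\ge1$. Put $L=[K_1:K_{t_1}]$ and $L_t=Lp^{-3(t-1)}$, and
assume that $L_{t_0}>w$. Let $\Xi$ be the set of $L$ points $\gamma\xi$, with
$\gamma$ running over representatives for $K_1/K_{t_1}$. Let
$\ell_1,\dots,\ell_{GL}$ be the forms that evaluate one coordinate at one point
of $\Xi$. For an operator $P$, put
$$V(\rho)=\log_p\frac{\text{volume of the $\ell_aP$ on $Y_\rho$}}
{\text{volume of the $\ell_a$ on $Y_\rho$}}\ \in[-\infty,\infty).$$

\begin{lemma}\label{lemma:jensen}
Suppose that for $1\le t\le t_0$ the operator $P$ kills a space of classical
elements of $Y_t$ of dimension $e_t$. Then for $0<\rho_0\le1$,
$$V(t_0)\ \ge\ V(\rho_0)-\rho_0e_1L+\sum_{t=1}^{t_0}e_t(L_t-w).$$
\end{lemma}

\begin{proof}
Fix $t$, and choose a centre $x$ for each disc in the domain of $X_t$. For
positive rational $\rho\in[t-1,t]$, let $Y_{t,\rho}$ be the direct sum, over
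the $G$ coordinates and these centres, of the spaces of analytic functions on
$B(x,\rho)$. It equals $Y_\rho$ unless $\rho=t-1$. It always maps to $Y_t$, so
our forms are defined on it. Let $V_t(\rho)$ be the logarithm of the
corresponding ratio of volumes.

Division by a polynomial whose roots lie in a disc leaves a remainder of no
larger norm. So the denominator can be computed on polynomials of degree less
than $L_t$, and it is the product of Vandermonde determinants
\begin{equation}\label{eqn:vdm}
\prod_{\{x,x'\}\subseteq\Xi,\ 0<|x-x'|\le p^{-t}}\bigl(p^\rho|x-x'|\bigr)^G .
\end{equation}
When $\rho=t$, the pairs at distance exactly $p^{-t}$ contribute $1$. Hence for
$t<t_0$ the denominators of $V_t(t)$ and $V_{t+1}(t)$ agree. The diagonal map
$Y_t\to Y_{t+1,t}$ preserves norms, so
\begin{equation}\label{eqn:junction}
V_{t+1}(t)\ge V_t(t).
\end{equation}

The monomials $(z-x)^j$, taken in each coordinate, form an orthogonal basis of
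$Y_{t,\rho}$. For a set $I$ of $GL$ monomials, let $\deg I$ be the sum of their
degrees, and let $\Delta_I$ be the determinant of the $\ell_aP$ evaluated on
them. The numerator is $\sup_I|\Delta_I|p^{\rho\deg I}$. By (\ref{eqn:vdm}),
the denominator is a constant times $p^{\rho\deg I_0}$, where $I_0$ is the set
of all monomials of degree less than $L_t$.

If $\Delta_I\ne0$, then the span of $I$ meets the kernel of $P$ trivially. So
$I$ omits at least $e_t$ of the monomials of degree at most $w$. Since
$|I|=|I_0|$, this gives $\deg I\ge\deg I_0+e_t(L_t-w)$. Therefore
$$V_t(t)\ge V_t(\rho)+(t-\rho)\,e_t(L_t-w).$$
Apply this with $\rho=\rho_0$ for $t=1$ and with $\rho=t-1$ for $t>1$, and use
(\ref{eqn:junction}).
\end{proof}

In the other direction, we show that if a sum of operators is a scalar, then a
bounded number of them already produce an operator with large determinant. The
tools are multiplicative norms on rings of differential operators and
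push-forward by Frobenius. Both come from the work of Dwork, Robba and Christol
on $p$-adic differential equations (see \cite{Kedlaya}). Put $H=G/6$.

\begin{lemma}\label{lemma:select}
Given $t_0$ and $0<\epsilon<1$, there are constants $\rho_0\in(0,\epsilon)$ and
$C$, independent of $k$ and $L$, with the following property. Let $\{R_a\}$ be
a finite family of integral operators whose sum is a non-zero scalar
$\pi\in\Zbar_p$, of valuation $s$. Then there are a subfamily with at most $C$
members and an operator $P$ such that:
\begin{enumerate}
\item $P$ kills every element of $\Symb(\widetilde X_\rho)$ that is killed by the subfamily;
\item $P$ has norm at most $C$ on $Y_{t_0}$;
\item $V(\rho_0)\ge-sHL-CL\log L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a power $m\ge p$ of $p$ such that
$\rho_0:=\frac1m\bigl(\frac12+\frac1{p-1}\bigr)<\epsilon$. Put $y=z^m$,
$\eta=\xi^m$ and $\partial=d/dy$. Every $m$th root of unity $\zeta$ satisfies
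$\ord_p(\zeta-1)\ge p/(m(p-1))>\rho_0$, so all the roots of $y-\eta$ lie in
$B(\xi,\rho_0)$. The polynomials $(z-\xi)^i(y-\eta)^u$, with $0\le i<m$ and
$u\ge0$, thus form an orthogonal basis of $X_{\rho_0}$. In particular, each
element of $X_{\rho_0}$ is uniquely a sum $\sum_{i<m}z^i\varphi_i(y)$ with
$\varphi_i$ analytic on $B(\eta,m\rho_0)$.

Let $F$ be the completion of $\C_p(y)$ for the Gauss norm. Taylor expansion at
$\eta$ makes its elements into analytic functions on $B(\eta,m\rho_0)$. Let
$\Rf$ be the Banach ring of differential operators $\sum a_u\partial^u/u!$ with
$a_u\in F$ and $|a_u|p^{um\rho_0}\to0$. Then $M_m(\Rf)$ acts faithfully on
$X_{\rho_0}$, through the column $(\varphi_i)$.

On $F[\partial]$ define $|\sum b_u\partial^u|_*=\max|b_u|p^{u/2}$. This norm is
multiplicative, because $\partial b-b\partial$ has smaller norm than
$b\partial$ for $b\in F^\times$. Since $F[\partial]$ is an Ore domain, the norm
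extends to an absolute value on its skew field of fractions. Let $\Df$ be the
completion of that skew field. For $u\ge1$ we have
\begin{equation}\label{eqn:compare}
(pu)^{-1}p^{um\rho_0}\ \le\ |\partial^u/u!|_*\ \le\ p^{um\rho_0},
\end{equation}
so $\Rf\subset\Df$. For a matrix over $\Df$, let $|\cdot|_*$ be the largest
absolute value of an entry. We need three kinds of elements of $M_m(\Rf)$.
\begin{itemize}
\item Multiplication by an element of $\C_p(z)$ of Gauss norm $1$ is a matrix
over $F$ of norm $1$. Indeed $1,z,\dots,z^{m-1}$ is an orthonormal basis of
$\C_p(z)$ over $\C_p(y)$.
\item The derivation $d/dz$ is a monomial matrix with entries $m\partial$ and
$i+my\partial$, for $0<i<m$. It has norm at most $1$, and its inverse over
$\Df$ has norm at most $m$.
\item For $\gamma\in K_1$ we have
$$(z^i\varphi(y))|\gamma=(cz+d)^w(\gamma z)^i\sum_u\bigl((\gamma z)^m-z^m\bigr)^u\,\frac{\partial^u\varphi}{u!},$$
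and $(\gamma z)^m-z^m$ has Gauss norm at most $p^{-2}$. So $K_1$ acts through
matrices in $M_m(\Rf)$ of norm at most $1$. As it is a group, it acts
isometrically on row vectors over $\Df$.
\end{itemize}
Every integral operator thus becomes a $Gm\times Gm$ matrix over $\Df$.

From the $G\times G$ matrix $1+\sigma$ take one row for each $\sigma$-orbit of
coordinates. From $1+\tau+\tau^2$ take one row for each $\tau$-orbit. These
$5H$ rows form a matrix $P_1$, which kills all modular symbols. Over $\Df$ it
has $5Hm$ rows.

\medskip

\emph{Claim.} Every row vector $x_1$ over $\Df$ satisfies
\begin{equation}\label{eqn:P1}
|x_1|_*\le mp^3\,|x_1P_1|_* .
\end{equation}

\emph{Proof of claim.} Write $x_1P_1=v+v'$, where $v$ and $v'$ come from the
two kinds of rows. Then $v\sigma=v$, $v'\tau=v'$ and
$|x_1|_*=\max(|v|_*,|v'|_*)$. We have $v(\tau-1)=(v+v')(\tau-1)$. Since
$\sigma$ and $\tau$ are isometries that generate $\PSL_2(\Z)$, it follows that
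$|v(h-1)|_*\le|v+v'|_*$ for every $h\in\PSL_2(\Z)$.

Take $h=\mat1{Np^3}01$. It acts on each coordinate separately, by
$\beta^{-1}h^{-1}\beta$ for some $\beta=\mat abcd\in K$. By Taylor's formula
this is $\exp(\nu\Theta)$, where
$$\nu=-Np^3/\det\beta,\qquad \Theta=(cz+d)^{w+2}\circ\frac d{dz}\circ(cz+d)^{-w}.$$
Now $|\Theta|_*\le1$ and $|\Theta^{-1}|_*\le m$, and
$\exp(\nu\Theta)-1=\nu\Theta(1+\Theta')$ with $|\Theta'|_*<1$. Hence
$|v|_*\le mp^3|v(h-1)|_*\le mp^3|v+v'|_*$. The same bound then holds for $v'$,
which proves the claim.

\medskip

In particular, the quotient of $\Df^{Gm}$ by the row space of $P_1$ has
dimension $Hm$. Let $\Lambda$ be the module generated in this quotient, over
the valuation ring of $\Df$, by the rows of all the $R_a$. It spans the
quotient, since $\sum R_a=\pi$. Choose among these rows a minimal generating
set for $\Lambda$. It is a basis, as one sees on dividing any linear relation
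by its largest coefficient. So it has $Hm$ members, and we take as our
subfamily the $R_a$ from which they come.

The matrix formed by the chosen rows is a sum of $Hm$ terms $BR_a$. In each,
$B$ is an $H\times G$ block matrix whose only non-zero block is a matrix unit
$\varepsilon_{i'i}\in M_m(\Z)$. These matrix units do not act on smaller discs,
so we replace $\varepsilon_{i'i}$ by the differential operator
$$\varepsilon'_{i'i}=z^{i'-i}\binom{\theta-i-1}{m-1},\qquad \theta=z\frac d{dz}.$$
The matrix of $\theta$ is diagonal, with entries $j+my\partial$ for $0\le j<m$.
We have $|\binom{my\partial}{b}|_*<1$ for $0<b<m$, and
$\binom{j-i-1}{m-1}\equiv\delta_{ij}\bmod p$. Vandermonde's identity therefore
gives $|\varepsilon'_{i'i}-\varepsilon_{i'i}|_*<1$. So the rows of the
resulting matrix $P_2$ still give a basis of $\Lambda$.

Let $P$ be the $G\times G$ matrix with $P_1$ above $P_2$. It is built from
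boundedly many integral operators and the fixed differential operators
$\varepsilon'_{i'i}$. Hence it is an operator, and it satisfies (1) and (2).

If $x=x_1P_1+x_2P_2$ for row vectors $x_1,x_2$ over $\Df$, then
$\pi x=\sum xR_a$. Modulo the rows of $P_1$, the right side is a combination of
the rows of $P_2$ with coefficients of absolute value at most $|x|_*$. Thus
\begin{equation}\label{eqn:P2}
|x_2|_*\le p^s\,|x_1P_1+x_2P_2|_* .
\end{equation}

It remains to pass from row vectors to linear forms. An $m\times Gm$ matrix $M$
over $\Rf$ defines a form $[M]:\psi\mapsto(M\psi)(\xi)$ on $Y_{\rho_0}$, and
$[M]P=[MP]$. If a block of $M$ has entries $\sum_ua_{i'i,u}\partial^u/u!$, then
$[M]$ takes the value $\sum_{i'}\xi^{i'}a_{i'i,u}(\eta)$ on $z^i(y-\eta)^u$ in
that coordinate. The elements $1,\xi,\dots,\xi^{m-1}$ form an orthonormal basis
of $E$ over the image of $F$. So (\ref{eqn:compare}) gives
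$|M|_*\le\|[M]\|$.

Let $\Ff$ be the $E$-span of the $\ell_a$. Since $|x^m-\eta|\le p^{-2}$ for
$x\in\Xi$, the same description shows that each $\ell\in\Ff$ is $[M]$ for some
$M$. The norm of $\ell$ is attained on polynomials of degree less than $L$.
Using $m\rho_0\le3/2$ and the other half of (\ref{eqn:compare}), we get
$\|\ell\|\le p^3L\,|M|_*$.

Write $\Ff=\Ff_1\oplus\Ff_2$, according to the first $5H$ and the last $H$
coordinates. For $\ell'\in\Ff_1$ and $\ell''\in\Ff_2$, inequalities
(\ref{eqn:P1}) and (\ref{eqn:P2}) become
$$\|\ell'\|\le mp^6L\,\|\ell'P\|,\qquad
\|\ell''\|\le p^{s+3}L\,\|(\ell'+\ell'')P\| .$$
In particular $\ell\mapsto\ell P$ is injective on $\Ff$. The forms in $\Ff P$
extend to $Y_1$, so their values on the normalised monomial basis of
$Y_{\rho_0}$ tend to zero. Gaussian elimination therefore gives a basis of
$\Ff P$ of volume $1$, consisting of forms of norm $1$, whose first $5HL$
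members span $\Ff_1P$. By the two inequalities, the corresponding basis of
$\Ff$ has volume at most $(mp^6L)^{5HL}(p^{s+3}L)^{HL}$. The ratio defining $V$
does not depend on the basis of $\Ff$, so (3) follows.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{theorem:det}(2).}
Let $A$ be a set of $r$ newforms, and let $\T_A\subseteq\Zbar_p^A$ be the
$\Zbar_p$-span of the image of $\T^\circ$. By strong multiplicity one it is
free of rank $r$. Let $\delta_A$ be the valuation of the determinant of a
basis. For $f\in A$, let $s_f$ be the least valuation of an element of $\T_A$
supported at $f$. Then
\begin{equation}\label{eqn:remove}
\delta_A=\delta_{A\setminus\{f\}}+s_f .
\end{equation}

Put $s=\max_fs_f$, and choose $\pi\in\Zbar_p$ of valuation $s$. For each
$f\in A$ there is an integral operator $R_f$ that acts by $\pi$ on the spaces
$S_t(f)$ and by $0$ on the $S_t(g)$ for all other $g\in A$. The operator
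$R_0=\pi-\sum R_f$ kills all of these spaces. Apply Lemma~\ref{lemma:select} to
this family. The resulting $P$ kills all the $S_t(f)$ for at least $r-C$ of the
forms $f$.

Suppose that $r>C$. By Lemma~\ref{lemma:mult}, we may take
$e_t\ge2(p+1)p^{t-1}(r-C)$ in Lemma~\ref{lemma:jensen}, with
$e_t\le2(p+1)p^{t-1}r$. Choose the least $L$ with $L_{t_0}>k^2$. As $r=O(k)$,
we have $e_tw=O(L)$. We also have $V(t_0)\le GL\log_pC$. Dividing the
inequality of Lemma~\ref{lemma:jensen} by $L$, we obtain
$$sH\ \ge\ 2(p+1)\,r\left(\sum_{t=1}^{t_0}p^{-2(t-1)}-\epsilon\right)-O_{\epsilon,t_0}(\log k).$$
This holds trivially if $r\le C$. As $t_0\to\infty$ the sum tends to
$p^2/(p^2-1)$, and $2(p+1)/H=12/(\mu p(p-1))$. So for every $\epsilon>0$, each
non-empty $A$ contains a form $f$ with
$$s_f\ \ge\ \left(\frac{12p}{(p-1)(p^2-1)\mu}-\epsilon\right)|A|-O_\epsilon(\log k).$$
Remove this form, apply (\ref{eqn:remove}), and repeat. \qed

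\section{The operator $T_p$}

To pass from $\T^\circ$ to $\T$ we need a quadratic lower bound for sums of
slopes. The bound below is essentially that of Wan \cite{Wan}. We give a proof
by modular symbols, because we need it for all $p$ and $N$. Let
$\Gamma'=\Gamma\cap\Gamma_0(p)$, and let $\mu'$ be the index of its image in
$\PSL_2(\Z)$. Thus $\mu'=(p+1)\mu$ if $p\nmid N$.

\begin{lemma}\label{lemma:slopes}
If $f_1,\dots,f_b$ are distinct newforms of weight $k$ and level $N$, then
$$\sum_i\ord_p(a_p(f_i))\ge 6b^2/\mu'-O(k).$$
\end{lemma}

\begin{proof}
In this proof all symbols are for $\Gamma'$. Put $j=\lceil12b/\mu'\rceil=O(k)$.
Let $V=\Z_p[[y]]/(p,y)^j$, which has length $j(j+1)/2$, with $\gamma\in\Gamma'$
acting by
$$(\varphi|\gamma)(y)=(\gamma_{11}+\gamma_{12}y)^w\,
\varphi\!\left(\frac{\gamma_{21}+\gamma_{22}y}{\gamma_{11}+\gamma_{12}y}\right).$$

\emph{Claim.} We have $\len(\Symb(V))\le\mu'j^2/12+O(k)$.

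\smallskip

\emph{Proof of claim.} Let $Y$ be the $\PSL_2(\Z)$-module induced from $V$,
which is a sum of $\mu'$ copies of $V$. Put $N_\sigma=1+\sigma$ and
$N_\tau=1+\tau+\tau^2$. Then $\Symb(V)$ embeds in
$\ker N_\sigma\cap\ker N_\tau$. The sum of these kernels contains
$(\sigma-1)Y+(\tau-1)Y$, and the quotient of $Y$ by the latter is the module of
coinvariants $V_{\Gamma'}$. Thus
$$\len(\Symb(V))\le\len(Y)-\len(N_\sigma Y)-\len(N_\tau Y)+\len(V_{\Gamma'}).$$
The element $\mat1101-1$ sends $y^i$ to $(w-i)y^{i+1}+\cdots$. Filtering by
powers of $y$ gives
$$\len(V_{\Gamma'})\le2j+\sum_{0\le i<j,\ i\ne w}\ord_p(w-i)=O(k).$$

It is now enough to show that $\len(N_gY)\ge\len(Y)/e-O(k)$ when
$g\in\{\sigma,\tau\}$ has order $e$. This is clear for the summands that $g$
permutes freely. On a summand that it fixes, $g$ acts through an elliptic
element of $\Gamma'$. The action is semilinear over $\Z_p[[y]]$, and $y$ has
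$e$ distinct conjugates $y=y_0,\dots,y_{e-1}$. Write
$\prod_{i>0}(X-y_i)=\sum_{a<e}\lambda_aX^a$ and $\lambda=\prod_{i>0}(y-y_i)$.
Then
$$\lambda v=\sum_{a<e}\lambda_aN_g(y^av)\qquad(v\in V),$$
so $\len(\lambda V)\le e\,\len(N_gV)$. The series $\lambda$ is non-zero and
independent of $k$, so $\len(V/\lambda V)=O(j)$. This proves the claim.

\medskip

Let $M$ be the lattice of symbols with values in $W\cap\Z_p[z]$. The map
$\varphi(z)\mapsto y^w\varphi(1/y)$ induces a map $M\to\Symb(V)$. The matrices
$\mat1a0p$ that define $U_p$ send $z^{w-i}$ to $p^i(z+a)^{w-i}$, so $U_p$
carries the kernel of this map into $p^jM$. If $h_1\le h_2\le\cdots$ are the
valuations of the elementary divisors of $U_p$ on $M$, it follows that
$\sum_i\max(j-h_i,0)\le\len(\Symb(V))$. By the claim,
$$h_1+\dots+h_{2b}\ \ge\ 2bj-\mu'j^2/12-O(k)\ =\ 12b^2/\mu'-O(k).$$

Each $f_i$ gives a $U_p$-eigenform on $\Gamma'$ whose eigenvalue $\alpha_i$
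satisfies $\ord_p(\alpha_i)\le\ord_p(a_p(f_i))$. If $p\mid N$, this is $f_i$
itself; otherwise it is a $p$-stabilisation of least slope. By the
Eichler--Shimura isomorphism, $\prod\alpha_i^2$ is an eigenvalue of
$\wedge^{2b}U_p$. Its valuation is therefore at least $h_1+\dots+h_{2b}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{theorem:index}.}
Define $\delta(r)$ in the same way as $\delta^\circ(r)$, with $\T$ in place of
$\T^\circ$. The discriminant of $\T$ has valuation $2\delta(d_k)$, and it is
$[\twT:\T]^2$ times the discriminant of $\twT$. An extension of $\Q_p$ of
degree $n$ has discriminant of valuation at most $n(1+\log_pn)$. Hence
\begin{equation}\label{eqn:index}
\ord_p(I_k(N)^{\new})=\delta(d_k)+O(k\log k).
\end{equation}

The diamond operators lie in $\T^\circ$, so $\T=\T^\circ[T_p]=\T^\circ+T_p\T$.
Split each row of an $r\times r$ determinant accordingly, and apply Laplace
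expansion. Each term is a product of three factors: a minor of size $a$ formed
from $\T^\circ$, a minor of size $b=r-a$ formed from $\T$, and the product of
the $a_p(f)$ for $b$ distinct forms. Lemma~\ref{lemma:slopes} gives
\begin{equation}\label{eqn:rec}
\delta(r)\ \ge\ \min_{a+b=r}\bigl(\delta^\circ(a)+\delta(b)+6b^2/\mu'\bigr)-O(k).
\end{equation}
Take $r=d_k\asymp k$. One of $a$ and $b$ is at least $d_k/2$, and
$\delta(b)\ge0$. So Theorem~\ref{theorem:det}(1) gives $\delta(d_k)\gg k^2$,
and the lower bound follows from (\ref{eqn:index}).

For the upper bound, the valence formula provides integers
$n_1,\dots,n_{d_k}=O(k)$ with $\det(a_{n_i}(f_j))\ne0$, where $f_j$ runs over
all the newforms. These are permuted by Galois conjugation, so the square of
the determinant is a non-zero rational integer. Deligne's bound gives
$|a_n(f)|\le n^k$ in every complex embedding, so this integer has size
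$\exp(O(k^2\log k))$. Hence $\delta(d_k)\ll k^2\log k$. \qed

\medskip

\noindent{\bf Proof of Theorem~\ref{theorem:constant}.}
Put $c=6/((p^2-1)\mu)$, so that $6/\mu'=(p-1)c$. By
Theorem~\ref{theorem:det}(2),
$$\delta^\circ(r)\ge\frac{pc}{p-1}\,r^2-o(k^2)$$
uniformly for $r\le d_k$. Call $x\ge0$ \emph{admissible} if
$\delta(r)\ge xr^2-o(k^2)$ uniformly for $r\le d_k$. Certainly $0$ is
admissible. If $x$ is admissible, then (\ref{eqn:rec}) and the Cauchy--Schwarz
inequality show that so is the number $x'$ defined by
$$\frac1{x'}=\frac{p-1}{pc}+\frac1{x+(p-1)c}.$$
The map $x\mapsto x'$ is increasing and bounded, and its only non-negative
fixed point is $c$. The iterates of $0$ thus converge to $c$, which is
therefore admissible. Now apply (\ref{eqn:index}). In level one we have
$\mu=1$ and $d_k=k/12+O(1)$. \qed

\section{Level Four}

In this section $p=2$, $N=4$ and $k=2n+3$. The space $S_k(\Gamma_1(4))$ has
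dimension $n$ and is entirely new. Kilford \cite{Kilford} showed that the
slopes of $U_2$ on it are $2,4,\dots,2n$. We need the lattice spanned by the
normalised eigenforms, and we recover his result in the course of finding it.

Let $\vartheta=\sum_{i\in\Z}q^{i^2}$, and let
$x=\vartheta^{-2}\bigl(\sum_{i\in\Z}q^{(i+1/2)^2}\bigr)^2$ be Jacobi's modulus,
so that $x^2\in16q(1+q\Z[[q]])$. The forms $\vartheta^2$,
$\vartheta^4(1-x^2)$ and $\vartheta^4x^2$ on $\Gamma_1(4)$ vanish at the cusps
$1/2$, $0$ and $\infty$ respectively. Hence
$$e_a=4^{-a-1}\,\vartheta^{2k}(1-x^2)\,x^{2a}\qquad(1\le a\le n)$$
is a basis of $S_k(\Gamma_1(4))$. The forms $4^{1-a}e_a=q^a+\cdots$ are a basis
of the lattice $S_k(\Z_2)$ of forms with coefficients in $\Z_2$.

\begin{lemma}\label{lemma:four}
The normalised eigenforms are a $\Z_2$-basis of $\bigoplus_a\Z_2e_a$.
\end{lemma}

\begin{proof}
By Landen's transformation, replacing $q$ by $q^{1/2}$ replaces $\vartheta^2$
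by $\vartheta^2(1+x)$ and $x^2$ by $4x/(1+x)^2$. Changing the sign of $q^{1/2}$
changes the sign of $x$. It follows that
$$U_2e_a=\sum_{b=1}^n4^bM_{ba}e_b,$$
where $M_{ba}$ is the coefficient of $x^{2b}$ in $x^a(1-x)(1+x)^{2n-2a}$.

\medskip

\emph{Claim.} Let $1\le i\le n$. Suppose that $c\in\F_2^n$ is non-zero, that
$c_a=0$ for $a>i$, and that $(Mc)_b=0$ for $b<i$. Then $c_1=c_i=(Mc)_i=1$.

\smallskip

\emph{Proof of claim.} Put
$Q=\sum_{a=1}^ic_ax^a(1+x)^{2i+1-2a}\in\F_2[x]$. It is non-zero, has degree at
most $2i$, and satisfies $x^{2i+1}Q(1/x)=Q(x)$. The number $(Mc)_b$ is the
coefficient of $x^{2b}$ in $(1+x^2)^{n-i}Q$. So the even part of $Q$ is
divisible by $x^{2i}$. The symmetry exchanges the even and odd parts, and hence
$Q=x+x^{2i}$. This gives $(Mc)_i=1$, $c_1=Q'(0)=1$ and $c_i=Q'(1)=1$.

\medskip

The claim shows that every leading principal minor of $M$ is odd. Among the
principal minors of $U_2$ of size $i$, the leading one therefore has valuation
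$i(i+1)$, and all the others have larger valuation. So the eigenvalues of $U_2$
have valuations $2,4,\dots,2n$, and they lie in $\Q_2$.

Let $c\in\Z_2^n$ be a primitive eigenvector whose eigenvalue $\alpha$ has
valuation $2i$. The equations $4^b(Mc)_b=\alpha c_b$ show that $c_b$ is even
for $b>i$ and that $(Mc)_b$ is even for $b<i$. By the claim, $c_1$ and $c_i$
are odd. The $n$ primitive eigenvectors thus form a unipotent triangular matrix
modulo $2$, so they are a basis of $\Z_2^n$. The coefficient of $q$ in
$\sum c_ae_a$ is $c_1$, so each of them is a unit multiple of a normalised
eigenform.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{theorem:four}.}
The pairing $(T,f)\mapsto a_1(Tf)$ identifies $\T$ with the dual of
$S_k(\Z_2)$. Since the eigenforms are defined over $\Z_2$, it identifies
$\twT=\Z_2^n$ with the dual of the lattice that they span. By
Lemma~\ref{lemma:four}, $\twT/\T$ is therefore dual to
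$\bigoplus_{a=1}^n4^{1-a}\Z_2/\Z_2$. This group has order $2^{n(n-1)}$, and
$n(n-1)=(k-3)(k-5)/4$. \qed

\end{document}
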